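# A short proof of the trace formulae for one-dimensional Schrödinger problems with singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the trace formulae of Rutkevich and Diehl, which express the constant term $v_0$ of a potential $v(z)=-z^{-2}/4+v_{-1}z^{-1}+v_0+\ldots$ through norming constants and scattering amplitudes. Integrating the Weyl function over a large semicircle reduces both the finite-interval and the half-line formula to Dini's convergence test for one explicit kernel. The argument also proves that the series and the integral in these formulae converge.

## 1. Introduction

Trace formulae recover local properties of a potential from spectral data. They go back to Gel'fand and Levitan [2], and were extended to radial Schrödinger equations by Newton, Faddeev and others (see [3]). Motivated by the large-$n$ limit of the $O(n)$ model on a film, Rutkevich and Diehl [1] considered potentials

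$$v(z)=v^{(\rm sg)}(z)+u(z),\qquad v^{(\rm sg)}(z)=-\frac1{4z^2}+\frac{v_{-1}}z,\qquad u(0+)=v_0, \tag{1.1}$$

to which the classical formulae do not apply. They expressed $v_0$ through spectral data on a finite interval [1, Theorem 3.2] and on the half-line [1, Theorem 3.3].

Their derivation first extends the Povzner–Levitan representation and the Gel'fand–Levitan equation to such potentials and expands both kernels near the origin. It then obtains refined eigenvalue asymptotics from Whittaker functions and perturbation theory, and uses them to evaluate a limit of Riemann sums. The half-line formula is reached by letting the length of the interval diverge.

Our purpose is to prove both formulae without these steps. Green's identity writes the difference of two Weyl functions as $\int(v-\tilde v)\psi\tilde\psi\,dz$. On a large semicircle in the energy plane, both solutions $\psi,\tilde\psi$ can be replaced by the same Bessel function, so that $v_{-1}$ drops out. What remains is the integral of $v-\tilde v$ against a kernel of Dirichlet type.

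The standing assumptions of [1, section 2] are that $u$ is analytic and, on the half-line, that $v$ is integrable at infinity. In place of analyticity we need only Dini's condition

$$\int_0^{\delta}|u(z)-v_0|\,\frac{dz}{z}<\infty\quad\text{for some }\delta>0, \tag{1.2}$$

which holds as soon as $u'(0)$ exists.

The tools are classical. Contour integration of Weyl functions goes back to Titchmarsh [4], and we count eigenvalues by Rouché's theorem as in Pöschel and Trubowitz [5]. The closest argument known to us is that of Guliyev [6], who used residues to relate sums of reciprocal norming constants to the boundary coefficients of a regular problem. Gesztesy and Simon [7] related the spectral measure of a regular problem to the potential through Abelian limits. For Bessel operators, Weyl theory and weighted estimates of the kind used below were developed by Kostenko, Sakhnovich and Teschl [8–10]. The leading high-energy term of the spectral function is found in [10], whereas the trace formulae concern a term of order one.

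Section 2 establishes a single limit relation for spectral functions. Section 3 reads off both trace formulae from it. Section 4, which is not needed for these proofs, treats weaker hypotheses. Section 5 contains some final comments.

## 2. Spectral functions for potentials with a singularity at the boundary

### 2.1. Setting and standard facts

Let $0<L\le\infty$, and consider on $(0,L)$ the equation

$$\mathcal H_vf\equiv-f''+vf=\lambda f,\qquad v(z)=-\frac1{4z^2}+q(z). \tag{2.1}$$

We assume that $q$ is real, that $zq(z)$ is bounded near $0$, and that $q$ is integrable on $(z_0,L)$ for every $z_0>0$. If $L<\infty$, we impose the condition $Bf=0$, where either $Bf=f(L)$ or $Bf=f'(L)$.

The substitution $f=\sqrt z\,y$ turns (2.1) into $(zy')'=z(q-\lambda)y$. Iterating the Volterra equation

$$y(z)=y_0(z)+\int_0^z s\ln(z/s)\,[q(s)-\lambda]\,y(s)\,ds$$

with $y_0=1$ and $y_0=-\ln z$ gives two solutions of (2.1), entire in $\lambda$:

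$$\varphi=\sqrt z\,[1+O(z)],\qquad \theta=\sqrt z\,[-\ln z+O(z\ln z)].$$

In both cases $z(y-y_0)'=O(z\ln z)$. Hence $W(\theta,\varphi)=1$, where $W(f_1,f_2)=f_1f_2'-f_1'f_2$. As in [1], the boundary condition at $0$ selects the regular solution $\varphi$.

For $\operatorname{Im}\lambda>0$, the Weyl solution $\psi=\theta+m(\lambda)\varphi$ is fixed by $B\psi=0$ if $L<\infty$, and by square integrability if $L=\infty$. We use the following basic facts of Weyl theory (see [9, sections 2–4] and [10, sections 2, 3.1 and 5.1]). None of them concerns high-energy asymptotics.

**(W1)** The operator $\mathcal H_v$ is bounded below, and

$$m(\lambda)=h(\lambda)+\int\Big(\frac1{t-\lambda}-\frac t{1+t^2}\Big)d\rho(t),\qquad\int\frac{d\rho(t)}{1+t^2}<\infty, \tag{2.2}$$

where $h$ is entire and real on the real axis, and $d\rho$ is the spectral measure. Its mass at an eigenvalue is $1/\int_0^L\varphi^2dz$. If $L<\infty$, the spectrum consists of the zeros of $\lambda\mapsto B\varphi$, which are real and simple.

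**(W2)** If $L=\infty$, then $\psi$ and $\psi'$ vanish at infinity, and $d\rho$ is pure point on $(-\infty,0]$. For $\lambda=k^2$ with $k>0$,

$$\varphi=\frac{A(k)}k\sin[kz+\eta(k)]+o(1)\quad(z\to\infty),\qquad d\rho(k^2)=\frac2\pi\,\frac{k^2\,dk}{A(k)^2}, \tag{2.3}$$

where $A=e^{\sigma}$ is continuous and positive.

We write $\rho(\Lambda)$ for the mass of $(-\infty,\Lambda]$.

Let $\tilde v$ be a second potential of this kind, with the same $L$ and $B$, and put $w=v-\tilde v$. The Wronskian $W(\psi,\tilde\psi)$ tends to $\tilde m-m$ at $0$, vanishes at $L$, and has derivative $-w\psi\tilde\psi$. Therefore

$$\tilde m-m=\int_0^Lw\,\psi\tilde\psi\,dz. \tag{2.4}$$

We shall integrate this identity over the semicircle

$$\Gamma:\quad\lambda=k^2,\qquad k=Ke^{i\alpha},\qquad 0<\alpha<\pi/2,$$

oriented by increasing $\alpha$. The radius is always large, and **for $L<\infty$ we take $K=K_n=n\pi/(2L)$** with integer $n$. Constants $C$ do not depend on $K$, $\alpha$ or $z$. Put

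$$\tau=\operatorname{Im}k,\qquad\langle F\rangle=-\frac2\pi\operatorname{Im}\int_\Gamma F(\lambda)\,d\lambda .$$

The bracket annihilates real entire functions. Moreover, $\langle(t-\lambda)^{-1}\rangle$ equals $2$ for $|t|<K^2$ and $0$ for $|t|>K^2$. If $K^2$ is not an eigenvalue, (2.2) thus gives

$$\langle m\rangle=2\rho(K^2). \tag{2.5}$$

Fubini's theorem applies here because $d\rho$ vanishes or has a bounded density near $\pm K^2$. Finally, $\sin\alpha\ge2\alpha/\pi$ implies

$$\int_\Gamma e^{-2\tau z}\,|d\lambda|\le\frac{CK^2}{1+Kz}. \tag{2.6}$$

### 2.2. Comparison with the case $q=0$

For $q=0$, the regular solution and the Weyl solution are

$$\varphi_{\rm c}=\sqrt z\,J_0(kz),\qquad\psi_{\rm c}=\sqrt z\,Z_0(kz),\qquad\text{where } Z_j=\frac{i\pi}2H^{(1)}_j+bJ_j .$$

Here $b=0$ if $L=\infty$, and otherwise $b=b(k)$ is fixed by $B\psi_{\rm c}=0$. We need only the leading behaviour of these functions [11, §§10.7, 10.17]. As $x\to0$, one has $Z_0(x)\sim-\ln x$ and $xZ_1(x)\to1$. As $x\to\infty$ in the closed first quadrant, with $\omega_j=x-\pi/4-j\pi/2$,

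$$H_j^{(1)}(x)=\sqrt{\frac2{\pi x}}\Big[e^{i\omega_j}+O\Big(\frac{e^{-\operatorname{Im}x}}{|x|}\Big)\Big],\qquad J_j(x)=\sqrt{\frac2{\pi x}}\Big[\cos\omega_j+O\Big(\frac{e^{\operatorname{Im}x}}{|x|}\Big)\Big]. \tag{2.7}$$

If $L<\infty$, then $|kL|=n\pi/2$, whereas $\cos\omega_0$ and $\cos\omega_1$ vanish only when $x$ is an odd multiple of $\pi/4$. Hence $|\cos\omega_j|\ge e^{\tau L}/C$ at $x=kL$. By (2.7), $B\varphi_{\rm c}\ne0$ on the closure of $\Gamma$, and $|b|\le Ce^{-2\tau L}$. For finite and infinite $L$ alike, it follows that

$$|\varphi_{\rm c}|\le Cg\,e^{\tau z},\qquad|\psi_{\rm c}|\le Cg\,e^{-\tau z},\qquad g(z)=K^{-1/2}\min\{1,(Kz)^{1/4}\}. \tag{2.8}$$

The exponent $1/4$ absorbs the logarithm at the origin.

**Lemma 2.1.** *For large $K$, one has $|\psi-\psi_{\rm c}|\le CK^{-1/2}g\,e^{-\tau z}$ on $\Gamma$. If $L<\infty$, then $K^2$ is not an eigenvalue, and the number of eigenvalues below $K^2$ is the same as for $q=0$.*

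*Proof.* Consider the equation

$$f(z)=\psi_{\rm c}(z)-\psi_{\rm c}(z)\int_0^z\varphi_{\rm c}\,qf\,ds-\varphi_{\rm c}(z)\int_z^L\psi_{\rm c}\,qf\,ds \tag{2.9}$$

for continuous functions with the norm $\sup_z|f(z)|e^{\tau z}/g(z)$. By (2.8), the integral operator in it has norm at most

$$C\int_0^L|q|\,g^2\,ds\le CK^{-1/2}\int_0^L|q(s)|\min\{1,\sqrt s\}\,ds\le CK^{-1/2}.$$

So (2.9) has a solution $f$ within distance $CK^{-1/2}$ of $\psi_{\rm c}$. Since $W(\psi_{\rm c},\varphi_{\rm c})=1$, this function solves (2.1). It behaves as $-\sqrt z\ln z$ at $0$, and is square integrable if $L=\infty$. If $L<\infty$, then

$$(f,f')=(1+\epsilon)(\psi_{\rm c},\psi_{\rm c}')\quad\text{at }z=L,\qquad\epsilon=-\int_0^L\varphi_{\rm c}\,qf\,ds=O(K^{-1/2}),$$

so that $Bf=0$. In either case $f=\psi$.

For $L<\infty$, evaluating $W(\psi,\varphi)=1=W(\psi_{\rm c},\varphi_{\rm c})$ at $L$ gives $B\varphi_{\rm c}=(1+\epsilon)B\varphi$. By continuity and complex conjugation, $|B\varphi-B\varphi_{\rm c}|\le\frac12|B\varphi_{\rm c}|$ on the whole circle $|\lambda|=K^2$. Rouché's theorem and (W1) finish the proof. ∎

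### 2.3. The difference of two spectral functions

**Proposition 2.2.** *Suppose that $w=v-\tilde v$ has a finite limit $w_0$ at $0$, and that $|w(z)-w_0|/z$ is integrable near $0$. Then*

$$\lim_{K\to\infty}2\big[\tilde\rho(K^2)-\rho(K^2)\big]=w_0-\frac1L\int_0^Lw\,dz, \tag{2.10}$$

*where the last term is absent if $L=\infty$.*

*Proof. Step 1: reduction to a kernel.* Lemma 2.1 and (2.8) give $|\psi\tilde\psi-\psi_{\rm c}^2|\le CK^{-3/2}e^{-2\tau z}$. By (2.4)–(2.6),

$$2\big[\tilde\rho(K^2)-\rho(K^2)\big]=\int_0^Lw\,D_K\,dz+o(1),\qquad D_K=\langle\psi_{\rm c}^2\rangle,\qquad|D_K(z)|\le\frac Cz. \tag{2.11}$$

Indeed, the error is at most $C\int_0^L|w|\,K^{1/2}(1+Kz)^{-1}dz$. This tends to zero by dominated convergence, with majorant $|w|z^{-1/2}$.

*Step 2: the primitive of the kernel.* The relations $Z_0'=-Z_1$ and $(xZ_1)'=xZ_0$ give Lommel's identity $[x^2(Z_0^2+Z_1^2)]'=2xZ_0^2$. For fixed finite $a\in(0,L]$, therefore,

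$$\int_0^a\psi_{\rm c}^2\,dz=-\frac1{2\lambda}+\frac{a^2}2\,(Z_0^2+Z_1^2)(ka).$$

At $x=ka$, equation (2.7) and the bound on $b$ show that

$$Z_0+iZ_1=\sqrt{\frac2{\pi x}}\big[(b+i\pi)e^{i\omega_0}+O(K^{-1}e^{-\tau a})\big],\qquad Z_0-iZ_1=\sqrt{\frac2{\pi x}}\big[b\,e^{-i\omega_0}+O(K^{-1}e^{-\tau a})\big].$$

Both square brackets are $O(e^{-\tau a})$. Multiplying the two expressions, we obtain

$$\int_0^a\psi_{\rm c}^2\,dz=-\frac1{2\lambda}+a\,\frac{b(b+i\pi)}{\pi k}+O(K^{-2}e^{-2\tau a}). \tag{2.12}$$

Put $\gamma_K=\langle b(b+i\pi)/(\pi k)\rangle$. This number depends neither on $a$ nor on the potentials. It is zero if $L=\infty$, and is bounded in $K$ by (2.6) if $L<\infty$. Since $\langle-1/(2\lambda)\rangle=1$, the kernel $E_K=D_K-\gamma_K$ satisfies

$$|E_K(z)|\le\frac Cz,\qquad\int_0^aE_K\,dz\to1\quad\text{for every such }a.$$

*Step 3: Dini's argument.* The functionals $f\mapsto\int_0^L fE_K\,dz$ are uniformly bounded on $L^1((0,L),dz/z)$. They tend to zero on indicator functions of compact subintervals, whose span is dense, and hence on the whole space. Taking $f=w-w_0\mathbf 1_{(0,a)}$ gives $\int_0^L wE_K\,dz\to w_0$. Thus

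$$2\big[\tilde\rho(K^2)-\rho(K^2)\big]=w_0+\gamma_K\int_0^Lw\,dz+o(1). \tag{2.13}$$

This settles the case $L=\infty$.

For $L<\infty$, apply (2.13) to $q=1$ and $\tilde q=0$. These two problems have the same eigenfunctions and, by Lemma 2.1, equally many eigenvalues below $K^2$. The left-hand side therefore vanishes. Hence $\gamma_K\to-1/L$, and (2.10) follows. ∎

## 3. The trace formulae and their proofs

**Theorem 3.1 (Finite-interval trace formula).** *Let $v(z)=v(N-z)$ on $(0,N)$, and let $v=v^{(\rm sg)}+u$ on $(0,N/2)$, where $u$ is real and integrable, $u(0+)=v_0$, and (1.2) holds. Let $\mathring v$ be the corresponding symmetric potential with $u=0$. Impose the regular boundary condition at both ends, number the eigenfunctions by increasing eigenvalue, and normalise them to $\sqrt z\,[1+O(z)]$ at $0$. Denote their squared $L^2(0,N)$ norms by $\varkappa_\nu$ for $v$ and by $\mathring\varkappa_\nu$ for $\mathring v$. Then the following series converges, and*

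$$v_0=2\sum_{\nu=1}^\infty\Big(\frac1{\mathring\varkappa_\nu}-\frac1{\varkappa_\nu}\Big)+\frac2N\int_0^{N/2}\big[v(z)-v^{(\rm sg)}(z)\big]dz. \tag{3.1}$$

*Proof.* Put $L=N/2$ and $\tilde v=\mathring v$. Every eigenfunction is even or odd about $L$. The eigenfunctions are thus the extensions of those of the Neumann and Dirichlet problems on $(0,L)$, and $\varkappa_\nu=2\int_0^L\varphi^2dz$.

By Lemma 2.1, for large $n$ the total number $p_n$ of eigenvalues below $K_n^2$ is the same for $v$, for $\mathring v$ and for $q=0$. Averaging (2.10) over the two boundary conditions gives

$$2\sum_{\nu=1}^{p_n}\Big(\frac1{\mathring\varkappa_\nu}-\frac1{\varkappa_\nu}\Big)\longrightarrow v_0-\frac2N\int_0^{N/2}u\,dz.$$

It remains to check that no partial sums are skipped. For $q=0$, the positive eigenvalues are $(x/L)^2$, where $x$ runs over the positive zeros of $ff'$, with $f(x)=\sqrt xJ_0(x)$. By (2.7) and $f''=-[1+(2x)^{-2}]f$,

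$$\pi ff'=\cos2x+O(1/x),\qquad\pi(ff')'=-2\sin2x+O(1/x).$$

For large $n$ there is therefore exactly one zero between $n\pi/2$ and $(n+1)\pi/2$. Hence $p_{n+1}=p_n+1$. ∎

**Theorem 3.2 (Half-line trace formula).** *Let $v$ and $\tilde v$ be real potentials on $(0,\infty)$, integrable on $(z_0,\infty)$ for every $z_0>0$. Suppose that they satisfy (1.1) and (1.2) with the same $v^{(\rm sg)}$ and with constant terms $v_0$ and $\tilde v_0$. Let $e^{\sigma}$ and $e^{\tilde\sigma}$ be their scattering amplitudes, defined by (2.3). Let $\varkappa_\nu$ and $\tilde\varkappa_{\tilde\nu}$ be the squared norms of the regular solutions belonging to their bound states. Then*

$$v_0-\tilde v_0=\frac4\pi\int_0^\infty k^2\big[e^{-2\tilde\sigma(k)}-e^{-2\sigma(k)}\big]dk+\sum_{\tilde\nu}\frac2{\tilde\varkappa_{\tilde\nu}}-\sum_\nu\frac2{\varkappa_\nu}. \tag{3.2}$$

*The sums converge, and the integral converges as an improper integral at infinity.*

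*Proof.* By (W1) and (W2),

$$2\rho(K^2)=\sum_\nu\frac2{\varkappa_\nu}+\frac4\pi\int_0^Kk^2e^{-2\sigma(k)}dk<\infty,$$

and likewise for $\tilde\rho$. Insert this into (2.10) with $L=\infty$. ∎

**Corollary 3.3.** *If neither potential has bound states, then*

$$v_0-\tilde v_0=\frac4\pi\int_0^\infty k^2\big[e^{-2\tilde\sigma(k)}-e^{-2\sigma(k)}\big]dk .$$

## 4. Applications of the method under weaker hypotheses

Read apart from the standing assumptions of [1], the half-line theorem there asks only for $u=v_0+o(1)$ at the origin and for decay faster than $1/z$. It is also applied in [1] to reference potentials with Coulomb tails. We now consider these situations, with $L=\infty$.

We use the following extension of (2.5). For a real polynomial $P$,

$$\langle Pm\rangle=2\int_{-\infty}^{K^2}P\,d\rho, \tag{4.1}$$

because $[P(\lambda)-P(t)]/(t-\lambda)$ is a real polynomial in $\lambda$. If $P(K^2)=0$, Fubini's theorem requires no regularity of $\rho$ near $K^2$.

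### 4.1. Half-line case without Dini's condition

*If (1.2) is dropped, formula (3.2) still holds in the Cesàro sense, and hence whenever its integral converges.*

Repeat Steps 1 and 2 with the factor $P=1-\lambda/K^2$ inside every bracket. By (4.1), equation (2.11) becomes

$$\frac2{K^2}\int_{-\infty}^{K^2}(\tilde\rho-\rho)(t)\,dt=\int_0^\infty w\,\langle P\psi_{\rm c}^2\rangle\,dz+o(1).$$

Since $|P|=2\sin\alpha$ on $\Gamma$, the new kernel is bounded by $CK(1+Kz)^{-2}$. By (2.12), its integral over $(0,a)$ tends to $1$. It is therefore an approximate identity, and the right-hand side tends to $w(0+)$.

Continuity alone does not ensure ordinary convergence. Lommel's identity, applied in the variable $k$, and the two-term Hankel expansion give

$$D_K(z)=\frac2\pi zK^2\operatorname{Im}(Z_0^2+Z_1^2)(Kz)=\frac{\sin2Kz}z+O\Big(\frac1{Kz^2}\Big)\qquad(Kz\ge1).$$

Thus $\int_0^1|D_K|\,dz\to\infty$. By the uniform boundedness principle, $\int_0^1 wD_K\,dz$ is unbounded for some $w\in C[0,1]$ with $w(0)=w(1)=0$. Extend $w$ by zero. As (2.11) did not use Dini's condition, the integral in (3.2) diverges for $v=\tilde v+w$.

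### 4.2. Half-line case with tails of order $1/z$

*Proposition 2.2 remains true if $q$ and $\tilde q$ are $O(1/z)$ at infinity rather than integrable there.*

Fact (W1) is unaffected by this change. Put $T=K^3$, and let a superscript $T$ refer to the potentials with $q$ and $\tilde q$ set to zero beyond $T$. These operators are uniformly bounded below, and

$$\int_0^\infty|q^T|g^2dz\le CK^{-1/2}+CK^{-1}\ln T\le CK^{-1/2}.$$

So Lemma 2.1 holds for them with uniform constants, on all semicircles $|\lambda|=r$ with $|r-K^2|\le1$. Since $|w|z^{-1/2}$ is still integrable, Steps 1–3 give $2(\tilde\rho^T-\rho^T)(K^2)\to w_0$. It remains to prove that $(\rho-\rho^T)(K^2)\to0$; the proof for $\tilde\rho$ is the same.

With $p=q-q^T$, we have

$$m^T-m=\int_0^\infty p\,\psi\psi^Tdz,\qquad\psi=\psi^T-(\mathcal H_v-\lambda)^{-1}p\psi^T.$$

Now use $\|p\|_\infty+\|p\|_2^2\le C/T$, $|\psi^T|^2\le CK^{-1}e^{-2\tau z}$ and $\|(\mathcal H_v-\lambda)^{-1}\|\le1/\operatorname{Im}\lambda$. They give $|m^T-m|\le C/(T\operatorname{Im}\lambda)$.

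Apply (4.1) on $|\lambda|=r$ with $P=r^2-\lambda^2$, whose modulus is $2r\operatorname{Im}\lambda$. This yields

$$\int_{-\infty}^r(r^2-t^2)\,d(\rho-\rho^T)(t)=O(r^2/T)=O(K).$$

The left-hand side is a primitive of $2r(\rho-\rho^T)(r)$. Hence the mean of $\rho-\rho^T$, with weight $2r$, over either interval of length $K^{-1/2}$ adjacent to $K^2$ is $O(K^{-1/2})$.

Next, (2.4) and Lemma 2.1 show that $m^T$ differs by $O(K^{-1/2})$ from the Weyl function for $q=0$, whose imaginary part is $\pi/2-\alpha$. So $\rho^T$ has density at most $1$ on these intervals. Since $\rho$ is nondecreasing, $\rho(K^2)$ lies between its two means. Therefore $(\rho-\rho^T)(K^2)=O(K^{-1/2})$, as required.

Formula (3.2) consequently holds for such tails whenever the spectral measures have the form stated in (W2). This is the case when $q$ is a Coulomb term plus a function integrable at infinity, with the usual logarithmic term in the phase [10, section 5.1]. In particular, the reference potentials $-1/(4z^2)\pm4/(\pi^2z)$ of [1, section 4] are covered.

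## 5. Concluding remarks

Both trace formulae are cases of the limit (2.10). Equation (2.11) shows why they are linear in the potential: at high energy, the difference of the spectral functions agrees with its first Born approximation up to $o(1)$. The boundary value $v_0$ comes from the term $-1/(2\lambda)$ in Lommel's integral. The mean value of $u$ in (3.1) is forced by the fact that adding a constant to the potential changes no eigenfunction. The reconstruction of the whole potential, which is the other subject of [1], is neither used nor addressed here.
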